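\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\PP}[1]{\mathrm{P}_{#1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\lf}{\lambda_{\mathrm f}}

\title{On matrix Painlev\'e equations of arbitrary degree}
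\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all polynomial matrix generalizations, with scalar coefficients, of the six Painlev\'e systems whose solutions are meromorphic for matrices of every size. No ansatz is used and the degree is not bounded. The systems are labeled by the weights of squared length at most 2 of a root system; for Painlev\'e-6 there are 49 such weights. The Painlev\'e property is proved for all values of the parameters, and the completeness of the list is proved outside explicit hypersurfaces.
\end{abstract}

\section{Introduction}

A Painlev\'e equation usually has several matrix analogs, and a basic problem is to list those that deserve the name. For $\PP1$, $\PP2$ and $\PP4$ this problem was studied by means of the matrix Painlev\'e--Kovalevskaya test \cite{BalS,AS,BS1}. In particular, Bobrova and Sokolov \cite{BS1} obtained thirteen admissible orderings of the quadratic terms in $\PP4$, and constructed Lax pairs in \cite{BS2}. Hamiltonian matrix systems of all six types are due to Kawakami \cite{Kaw}; see also \cite{BCR,BSH}. For $\PP3$, $\PP5$ and $\PP6$ the test proved too laborious. It was replaced by the existence of an integral \cite{BSO} or of symmetries \cite{BS3} of an auxiliary autonomous system, and the latter criterion gave 35 systems of $\PP6$ type.

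These classifications have two limitations. They start from an ansatz obtained by reordering the factors in the scalar system, and their criteria are only substitutes for the Painlev\'e property. Whether the systems found have this property is left open in \cite[Section 5]{BS3}. In this paper we remove both limitations.

We write the scalar systems as $u'=H_v$, $v'=-H_u$, where $H=P(u)v^2+L(u)v+Q(u)$ is given by
\begin{align*}
\PP6:&& z(z-1)H&=u(u-1)(u-z)v^2\\
&&&\quad+\big(\theta_0(u-1)(u-z)+\theta_1u(u-z)+(\theta_2+1)u(u-1)\big)v+\kappa u,\\
\PP5:&& zH&=u(u-1)^2v^2+\big(\theta_0(u-1)^2+\theta u(u-1)+zu\big)v+\kappa u,\\
\PP4:&& H&=uv^2+(u^2+zu+\theta_0)v+\kappa u,\\
\PP3:&& zH&=u^2v^2+(u^2+\theta u+z)v+\kappa u,\\
\PP2:&& H&=\tfrac12v^2+(u^2+\tfrac12z)v+\kappa u,\\
\PP1:&& H&=\tfrac12v^2-2u^3-zu.
\end{align*}
Let $\cD\subset\mathbb C$ be a simply connected domain free of fixed singularities, $\cO$ the ring of holomorphic functions on $\cD$, and $\cA=\cO\langle u,v\rangle$ the free associative algebra. The image of $f\in\cA$ in $\bar\cA=\cO[u,v]$ is denoted by $\bar f$. We put $c=[u,v]$.

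\begin{definition}
A \emph{lift} of a scalar system is any system
\begin{equation}\label{lift}
u'=f_1,\qquad v'=f_2,\qquad f_i\in\cA,\quad \bar f_1=H_v,\quad \bar f_2=-H_u .
\end{equation}
It has the \emph{Painlev\'e property} if, for every $n$, each local solution in $n\times n$-matrices extends meromorphically to $\cD$.
\end{definition}

For $K(x,y)=\sum k_{ij}x^iy^j$ we write $K[v]=\sum k_{ij}u^ivu^j$. Let $P=\sum\alpha_iu^i$, $L=\sum l_iu^i$, and
\[
K_0=\alpha_3xy(x+y)+2\alpha_2xy+\alpha_1(x+y)+2\alpha_0,\qquad \rho_0(x,y)=\frac{K_0(x,y)}{(x-y)^2}.
\]
Denote by $D_0$ the lift with the Hamiltonian $\tr\big(\frac12vK_0[v]+L(u)v+Q(u)\big)$. Its first equation is $u'=K_0[v]+L(u)$, and $c$ is its first integral. For $w\in\cA$, let $D_w$ be the lift obtained by adding $[w,u]$ and $[w,v]$ to the right-hand sides of $D_0$. A term of $w$ from $\cO$ does not affect $D_w$, and the sign $\equiv$ will mean equality modulo $\cO$.

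We regard $P$ as a binary quartic, so that $\infty$ is a root of multiplicity $4-\deg P$. Let $m_a$ be the multiplicity of a root $a$. For $\PP2$--$\PP6$ put
\[
s_a=L(a)-a'\quad(a\ne\infty),\qquad s_\infty=\big(l_2^2-4\alpha_3Q_u\big)^{1/2},
\]
with either choice of the square root. Let $\Lambda$ be the lattice of integer vectors $\lambda=(\lambda_a)$, indexed by the roots, with even sum. Let $\one_a$ be the coordinate vectors and $\lf=\sum_{a\ne\infty}\lambda_a$. For $\PP1$ we put $\Lambda=\{0\}$. To a vector $\lambda$ and a polynomial $K$ with $K(x,x)=2P(x)$ we assign
\begin{equation}\label{wK}
w=R[v]+\tfrac12(\lf l_2-\lambda_\infty s_\infty)\,u,\qquad R=\frac{K-K_0}{y-x}.
\end{equation}
The first equation of $D_w$ is then $u'=K[v]+L(u)$. We need the following pairs $(\lambda,K)$.

\begin{itemize}
\item[\bf I.] $\lambda\ne0$ and $|\lambda_a|\le m_a$ for all $a$. Here
\[
K=2P_-(x)P_+(y)\,C(x,y),\qquad P_\pm(x)=\prod_{a\ne\infty,\ \pm\lambda_a>0}(x-a)^{|\lambda_a|},
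\]
and $C$ is the unique symmetric polynomial of degree at most $r=2-\frac12\sum|\lambda_a|\in\{0,1\}$ in each variable such that $K(x,x)=2P(x)$.
\item[\bf II.] $\lambda=\pm2\cdot\one_a$, where $a$ is a simple root. If $a$ is finite, we take $\lambda=-2\cdot\one_a$ with
\[
K=(x-y)^2\,\frac{x-a}{y-a}\,\big(\rho_0(x,y)-\rho_0(x,a)\big),
\]
and $\lambda=2\cdot\one_a$ with the polynomial $K(y,x)$. If $a=\infty$, we combine either sign with either of the polynomials $K_0-\alpha_3x(x-y)^2$ and $K_0-\alpha_3y(x-y)^2$.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{main}
{\rm i)} For all values of the parameters, the lift $D_w$ has the Painlev\'e property if $w\in\cO[c]$, or if $w$ is given by \eqref{wK} with a pair of type {\bf I} or {\bf II}.

{\rm ii)} Suppose that $s_a\neq0$ for all roots $a$. Then no other lift has the Painlev\'e property.
\end{theorem}

The assumption in ii) is void for $\PP1$--$\PP3$. It means $\theta_0\ne0$ for $\PP4$, $\theta_0s_\infty\ne0$ for $\PP5$, and $\theta_0\theta_1\theta_2s_\infty\ne0$ for $\PP6$.

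We assign $\lambda=0$ to the Hamiltonian family $w\in\cO[c]$. The vectors that occur are then exactly those with $\frac12\sum\lambda_a^2/m_a\le2$. With this quadratic form, $\Lambda$ is the weight lattice of the finite root system of the Painlev\'e equation:
\[
\begin{array}{l|cccccc}
 &\PP1&\PP2&\PP3&\PP4&\PP5&\PP6\\ \hline
\text{multiplicities }m_a&4&4&2,2&1,3&1,2,1&1,1,1,1\\
\text{root system}&\varnothing&A_1&2A_1&A_2&A_3&D_4\\
\text{vectors }\lambda&1&5&13&13&27&49\\
\text{systems}&1&5&13&13&29&51
\end{array}
\]
The nonzero vectors form the root system $G_2$ for $\PP4$, as in \cite{BS1}, and $F_4$ for $\PP6$.

\begin{remark}
In $\PP5$ and $\PP6$ one may treat $s_\infty$ as a free parameter and identify the families that differ by its sign. The last row then becomes $1,5,13,13,19,35$. These are the numbers obtained in \cite{BS3} by an unrelated criterion; we have not compared the lists term by term. Systems with matrix constants, which also appear in \cite{AS,BS1}, are not considered here.
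\end{remark}

Part ii) is proved in Sections \ref{s:tri}--\ref{s:gauge}, where the assumption $s_a\ne0$ is in force. We couple a singular scalar solution with a generic matrix solution. The coupling obeys a single linear equation over a division ring, so its leading terms cannot cancel, whatever the degree. (The underlying rank one module is familiar in algebra from \cite{OS}.) Section \ref{s:P6} derives part i) for $\PP6$ from the Schlesinger equations, and Section \ref{s:deg} transfers it to the other types.

\section{Scalar and block triangular solutions}\label{s:tri}

\subsection{Families of scalar solutions}

Scalar solutions are denoted by $\bq=(q,p)$. At a root $a$ we use the coordinates $(\xi,\pi)=(q-a,\,p)$ if $a$ is finite, and $(\xi,\pi)=(1/q,\,-q^2p)$ if $a=\infty$. Thus $p\,dq=\pi\,d\xi$ for fixed $z$.

We recall the charts of Okamoto's space of initial conditions \cite{Ok,ST,MMT}. For $\PP2$--$\PP6$ and each root $a$ there are two polynomials $\pi_\pm$ in $1/\xi$ whose difference has a pole of order exactly $m_a$. In the coordinates $\xi$, $h=\pi-\pi_\pm$ the system is holomorphic on the line $\xi=0$, and $\xi'=\mp s_a$ there. If $a$ is finite, then $\pi_-=0$. The solutions that cross this line at $z=z_0$ form a \emph{family} $E_{a,\pm}$ with the parameters $z_0,h$. We put $t=z-z_0$. For $\PP1$ there is a single family, on which $\xi$ and $\pi$ have orders $2$ and $-7$ in $t$.

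The parameters $z_0,h$ are always taken to be generic. The order of a function on a family is its order in $t$, and a function of nonnegative order is called \emph{regular}. The plane $(q,p)$ and the above lines cover Okamoto's space, on which every regular algebraic function is constant \cite{Sak}, \cite[Section 1]{STT}. In other words, the following holds.

\begin{lemma}\label{liou}
An element of $\bar\cA$ that is regular on all families belongs to $\cO$.
\end{lemma}

For $\lambda\in\Lambda$ put
\[
\omega_\lambda=\sum_{a\ne\infty}\lambda_a\frac{P(q)\,p}{q-a}+\tfrac12(\lf l_2-\lambda_\infty s_\infty)\,q,\qquad j(x)=\prod_{a\ne\infty}(x-a)^{\lambda_a/2}.
\]
The equation $q'=2Pp+L$ gives
\begin{equation}\label{chi}
\omega_\lambda\equiv\frac{j(q)'}{j(q)}+\frac{\chi'}{\chi},\qquad\text{where}\qquad \frac{\chi'}{\chi}=-\sum_a\frac{\lambda_as_a}{2\xi_a}
\end{equation}
and $\xi_a$ is the coordinate $\xi$ at $a$. The function $\chi$ has order $\pm\lambda_a/2$ on $E_{a,\pm}$.

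\begin{lemma}\label{level}
Let $f\in\bar\cA$ have at most a simple pole on each family $E$, with an integer residue $\nu_E$. The following are equivalent: {\rm a)} $\sum\nu_E=0$; {\rm b)} $\deg_pf\le1$; {\rm c)} $f\equiv\omega_\lambda$ for some $\lambda\in\Lambda$. In this case $\lambda_a=\nu_{a,+}-\nu_{a,-}$.
\end{lemma}

\begin{proof}
For $\PP1$ each condition means that $f\in\cO$. In the other cases, by \eqref{chi} the residues of $\omega_\lambda$ are $\lambda_a$ and $0$ on $E_{a,+}$ and $E_{a,-}$ for finite $a$, and $\frac12(-\lf\pm\lambda_\infty)$ on $E_{\infty,\pm}$. These exhaust the possible collections $(\nu_E)$ with zero sum. Hence a) implies c) by Lemma \ref{liou}, and c) clearly implies b).

Under b) we can write $f=F(q)q'+G(q)$, where $F$ and $G$ are rational with poles only at the roots. Since $\xi'$ takes opposite values on $E_{a,+}$ and $E_{a,-}$, the leading terms of the two summands cannot cancel on both families. So $F\,dq$ has at most simple poles, and $\nu_{a,+}+\nu_{a,-}=2\Res_aF\,dq$. The residue theorem gives a).
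\end{proof}

\subsection{Noncommutative polynomials}

Let $I\subset\cA$ be the ideal generated by $c$. All words in an element of $I^k$ have length at least $2k$. Modulo $I^{k+1}$, such an element is a sum of products $g_0cg_1\cdots cg_k$. Its \emph{symbol} is the sum of the polynomials $\bar g_0(\bq_0)\cdots\bar g_k(\bq_k)$. On upper triangular matrices with the diagonal entries $\bq_0,\dots,\bq_k$, the corner entry of the element equals its symbol times $\prod c_{i-1,i}$. Therefore the symbol is well defined and vanishes exactly on $I^{k+1}$.

For $f\in\cA$ we define $\partial f$, a polynomial in $u,v$ and in the commuting variables $q,p$, by
\[
f\left(\begin{pmatrix}q&0\\0&u\end{pmatrix},\begin{pmatrix}p&\eta\\0&v\end{pmatrix}\right)=\begin{pmatrix}\bar f(q,p)&\eta\,\partial f\\0&f(u,v)\end{pmatrix}.
\]
Thus $\partial$ deletes a letter $v$ in all possible ways and replaces the letters to its left by $q,p$.

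By Amitsur's theorem \cite[Chapter 3]{Row}, two generic $n\times n$-matrices $u,v$ generate a domain that has a division ring of fractions $\Delta_n$. So a nonzero element of $\Delta_n$ is an invertible matrix at a generic point. The degree in $v$ and the total degree extend to $\Delta_n$ and are additive on products. A nonzero noncommutative polynomial is nonzero in $\Delta_n$ for large $n$.

\subsection{Block triangular solutions}

Consider a block upper triangular solution of \eqref{lift} such that the diagonal blocks of $u$ have disjoint spectra. Let $S$ be the block unipotent upper triangular matrix for which $\bu=SuS^{-1}$ is block diagonal. It is rational in $u$, and so it is meromorphic whenever the solution is. Put $\bv=SvS^{-1}$, $\bc=[\bu,\bv]$ and $\Omega=-S'S^{-1}$. Then
\[
\bu'=f_1(\bu,\bv)-[\Omega,\bu],\qquad \bv'=f_2(\bu,\bv)-[\Omega,\bv],
\]
and the off-diagonal part of the first equation determines $\Omega$. For the lift $D_w$ we get
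\begin{equation}\label{Omega}
\Omega_{ik}=w_{ik}-\rho_0[\bc_{ik}]\quad(i<k),\qquad \bc'=[w(\bu,\bv)-\Omega,\,\bc].
\end{equation}
Here $w_{ik}$ are the blocks of $w(\bu,\bv)$, and in $\rho_0[\,\cdot\,]$ the variables $x$ and $y$ act by $\bu_{ii}$ on the left and $\bu_{kk}$ on the right. Note that the off-diagonal blocks of $w$ cancel in the equation for $\bc$.

Usually there will be two blocks: a scalar solution $(q,p)$ from one of the families, and an $n\times n$ solution $(u,v)$ that is holomorphic at $z_0$ and has a generic value there. The row $\eta=\bv_{12}$ satisfies
\begin{equation}\label{eta}
\eta'=\eta\,\Theta(f_1,f_2),\qquad \Theta(f_1,f_2)=\partial f_2-\partial f_1\,(u-q)^{-1}(v-p).
\end{equation}
For $D_w$ and $\zeta=-\bc_{12}=\eta(u-q)$, formulas \eqref{Omega} read
\begin{equation}\label{zeta}
\zeta'=\bar w(q,p)\,\zeta+\zeta\big(\rho_0(q,u)\,c-w\big),\qquad \Omega_{12}=\zeta\rho,\qquad \rho=\rho_0(q,u)+(u-q)^{-1}\partial w .
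\end{equation}
Since $\deg_xK_0\le2$, the matrix $\rho_0(q,u)$ is regular on all families.

We expand expressions such as $\Theta$ and $\rho$ in powers of $t$, keeping $u,v$ fixed. The coefficients are polynomials in $u$, $v$ and, for finite $a$, in $(u-a)^{-1}$. An identity between them that holds in $\Delta_n$ for large $n$ holds for matrices of all sizes, wherever it is defined.

\section{Reduction to the Hamiltonian system}\label{s:ham}

\begin{lemma}\label{fuchs}
Suppose that for all $n$ the solutions of \eqref{eta} are meromorphic at $z_0$. Then $\Theta(f_1,f_2)$ has at most a simple pole, and its residue is an integer multiple of the identity matrix. This integer depends only on the family.
\end{lemma}

\begin{proof}
Let $\Theta=\Theta_0t^{-N}+\cdots$ with $0\ne\Theta_0\in\Delta_n$, and let $\eta=\eta_0t^k+\cdots$ with $\eta_0\ne0$. If $N\ge2$, then $\eta_0\Theta_0=0$, which is impossible at a generic point. If $N=1$, then $\eta_0(\Theta_0-k)=0$. There are countably many $k$, so $\det(\Theta_0-k)$ vanishes identically for one of them. Hence $\Theta_0=k$ in $\Delta_n$. Restriction to diagonal matrices shows that $k$ does not depend on $n$, and by continuity it does not depend on $z_0,h$.
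\end{proof}

\begin{theorem}\label{inner}
A lift with the Painlev\'e property has the form $D_w$, where $w\in\cA$ and $\bar w$ has at most a simple pole, with an integer residue $\nu_E$, on each family $E$.
\end{theorem}

\begin{proof}
Lemma \ref{fuchs} applies to the given lift. It also applies to $D_0$, because $\zeta$ in \eqref{zeta} is holomorphic for $w=0$. Let $\delta_1,\delta_2\in I$ be the differences of the right-hand sides of these two lifts. Then $\Theta(\delta_1,\delta_2)$ has simple poles with integer scalar residues $\nu_E$. For any $w\in\cA$ we have $\partial[w,u]=\partial w\,(u-q)$ and $\partial[w,v]=\partial w\,(v-p)+\bar w-w$, so that
\begin{equation}\label{Thw}
\Theta\big([w,u],[w,v]\big)=\bar w(q,p)-w(u,v).
\end{equation}

Suppose that $\delta_1,\delta_2\in I^k$, with the symbols $\sigma_1,\sigma_2$. Put $(q,p)=\bq_0$, $u=\diag(q_1,\dots,q_k)$ and $v=\diag(p_1,\dots,p_k)+J$, where $J$ has ones on the superdiagonal and zeros elsewhere. The $(1,k)$ entry of $\Theta(\delta_1,\delta_2)$ is
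\begin{equation}\label{G}
G\cdot\frac{q_0-q_1}{q_k-q_0}\prod_{i=2}^k(q_{i-1}-q_i),\qquad G=(q_k-q_0)\,\sigma_2-(p_k-p_0)\,\sigma_1 .
\end{equation}
The polynomial $G$ vanishes for $\bq_0=\bq_k$, and the factor following it has order zero in $\bq_0$ on every family.

Take first $k=1$. The polar parts of $-G$ in $\bq_0$ are $\nu_E/t$ and do not depend on $\bq_1$. By Lemma \ref{liou}, $G(\bq_0,\bq_1)-G(\bq_0,0)$ does not depend on $\bq_0$. Thus $-G=\varphi(\bq_0)-\varphi(\bq_1)$, where $\varphi\in\bar\cA$ has the polar parts $\nu_E/t$. Choose $w$ with $\bar w=\varphi$ and subtract $[w,u]$, $[w,v]$ from $\delta_1,\delta_2$. By \eqref{Thw}, $\Theta(\delta_1,\delta_2)$ becomes regular on all families, for all $n$.

Now let $\Theta(\delta_1,\delta_2)$ be regular and $\delta_i\in I^k$, $k\ge1$. By \eqref{G} and Lemma \ref{liou}, $G$ does not depend on $\bq_0$, and so $G=0$. Hence $\sigma_1=(q_k-q_0)\sigma$ and $\sigma_2=(p_k-p_0)\sigma$ for a polynomial $\sigma$. These are the symbols of $[w,u]$ and $[w,v]$ for any $w\in I^k$ with the symbol $\sigma$. Subtracting these commutators we get $\delta_i\in I^{k+1}$, while $\Theta$ remains regular by \eqref{Thw}.

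So for every $k$ the original $\delta_1,\delta_2$ coincide with some $[w,u]$, $[w,v]$ up to words of length at least $2k$. Take $2k$ greater than the degrees of $\delta_1,\delta_2$, and delete from $w$ the words of length at least $2k-1$. Then the equalities become exact. The assertion about $\bar w$ follows from \eqref{Thw}.
\end{proof}

\section{Admissible terms $w$}\label{s:gauge}

Throughout this section $D_w$ has the Painlev\'e property. So does the \emph{transposed} lift $D_{-w^T}$, where $T$ reverses the words; for it the numbers $\nu_E$ change sign.

Let $\psi'=\bar w(q,p)\psi$, so that $\psi$ has order $\nu_E$ on $E$. Define the holomorphic matrix $Z$ by
\[
Z'=Z\big(\rho_0(q,u)\,c-w\big),\qquad Z(z_0)=1.
\]
The rows of $\psi Z$ solve \eqref{zeta}. Since $S_{12}'=-\zeta\rho$ and $S$ is meromorphic,
\begin{equation}\label{res}
\Res_{t=0}\,\psi Z\rho=0 .
\end{equation}

Let $\Psi$ be a power series in $t$ with coefficients in $\Delta_n$, and let $D_0$ act on the coefficients as a derivation. Along solutions we have $(Z\Psi)'=Z\nabla\Psi$, where
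\[
\nabla\Psi=\partial_t\Psi+D_0\Psi+\rho_0(q,u)\,c\,\Psi-\Psi w .
\]
Therefore, for $N\ge1$,
\begin{equation}\label{nabla}
(N-1)!\,\Res_{t=0}\,Zt^{-N}\Psi=\big(\nabla^{N-1}\Psi\big)\big|_{t=0}.
\end{equation}

\begin{lemma}\label{deg}
Let $\deg$ be the degree in $v$; for $\PP1$, $\PP2$, $\PP4$ it may also be the total degree. Suppose that $d=\deg w\ge2$ and that $n$ is large. Let $\Phi=t^{-N}(\Phi_0+\Phi_1t+\cdots)$, where $\Phi_i\in\Delta_n$, $\Phi_0\ne0$ and
\begin{equation}\label{slope}
\deg\Phi_i\le\deg\Phi_0+i(d-1).
\end{equation}
If $\Res Z\Phi=0$ for generic $u(z_0),v(z_0)$, then $N\le0$.
\end{lemma}

\begin{proof}
In all these cases $D_0$ raises the degree by at most one, and the coefficient of $t^i$ in $\rho_0(q,u)c$ has degree at most $i+1$. Assign the degree $1-d$ to $t$. The first three terms of $\nabla$ raise the degree by at most $d-1$, and the last one raises it by $d$. If $N\ge1$, then \eqref{nabla} equals $\pm\Phi_0w^{N-1}$ plus terms of lower degree, and so it is not zero.
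\end{proof}

\subsection{Case $\deg_vw\ge2$}

\begin{proposition}\label{high}
If $d=\deg_vw\ge2$, then $w\in\cO[c]$.
\end{proposition}

\begin{proof}
The coefficients of $\psi\rho$ have degrees between $0$ and $d-1$ in $v$. By \eqref{res} and Lemma \ref{deg},
\begin{equation}\label{reg}
\psi\rho\ \text{ is regular on all families.}
\end{equation}
The same is true for the transposed lift.

\medskip
{\it Step 1: $\sum\nu_E=0$.} Encode the part of $w$ of degree $d$ in $v$ by a polynomial $T\ne0$, replacing $u^{i_0}vu^{i_1}\cdots vu^{i_d}$ with $y_0^{i_0}\cdots y_d^{i_d}$. Evaluate $\rho$ at $v=J$ and $u=\diag(y_1,\dots,y_d)$ or $u=\diag(y_2,\dots,y_d)$, with generic $y_i$. The corner entries are
\[
F(q)=\frac{T(q,y_1,\dots,y_d)}{y_1-q},\qquad G(q)\,p+G_1(q),\quad\text{where}\quad G(q)=\frac{T(q,q,y_2,\dots,y_d)}{y_2-q}
\]
and $G_1$ is rational. By \eqref{reg}, both entries have order at least $-\nu_E$ on $E$. The first one gives $\ord_aF\ge-\min\nu_{a,\pm}$.

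If $G=0$, then $F$ is a polynomial, and summation over the roots gives $0\ge\sum\ord_aF\ge-\frac12\sum\nu_E$.

If $G\ne0$, let $\ord_aG$ be the order of the vector field $G\,\partial_q$ at $a$. Subtracting the values of the second entry at $\pi=\pi_+$ and $\pi=\pi_-$, we get $\ord_aG\ge m_a-\max\nu_{a,\pm}$. Hence
\begin{equation}\label{ineq}
\ord_aF+\ord_aG\ge m_a-\nu_{a,+}-\nu_{a,-}.
\end{equation}
Outside the roots, each of $F$ and $G\,\partial_q$ has at most one simple pole. So $\sum\ord_aF\le1$ and $\sum\ord_aG\le3$. Since $\sum m_a=4$, we again obtain $\sum\nu_E\ge0$.

For $\PP1$ the terms $Gp$ and $G_1$ have orders of different parity. Thus $2\ord F\ge-\nu$ and $2\ord G-7\ge-\nu$, which gives \eqref{ineq} in the form $\ord F+\ord G\ge4-\nu$, with the same conclusion.

Transposition gives the opposite inequality. By Lemma \ref{level}, $\bar w\equiv\omega_\lambda$.

\medskip
{\it Step 2: $\lambda=0$.} Write $w=w^\circ+\tilde w$, where $w^\circ$ collects the words of degree at most one in $v$. Then $\tilde w\in I$. Let $\tilde w\in I^k\setminus I^{k+1}$ have the symbol $\sigma$, and evaluate \eqref{reg} at the matrices used in \eqref{G}.

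If $k\ge2$, then $w^\circ$ does not contribute to the corner entry, and $\psi(\bq_0)\sigma$ is regular in $\bq_0$. By transposition, $\sigma/\psi(\bq_k)$ is regular in $\bq_k$. So there are nonzero $g_\pm\in\bar\cA$ such that $\psi^{\pm1}g_\pm$ are regular on all families. By Lemma \ref{liou}, $g_+g_-\in\cO$. Hence $g_\pm\in\cO$, and all $\nu_E$ vanish.

If $k=1$, the same regularity holds with $\sigma$ replaced by $\sigma-\rho^\circ(q_0,q_1)$, where $\rho^\circ$ is the expression $\rho$ for $w^\circ$. By the choice of $\tilde w$, the symbol $\sigma$ depends on $p_0$ or $p_1$. If it depends on both, its leading coefficients in $p_1$ and in $p_0$ provide $g_+$ and $g_-$. If it depends on only one of them, say $p_1$, then $g_+$ is a polynomial in $q$ alone, and
\[
0\ge\sum\ord_ag_+\ge-\sum\min\nu_{a,\pm}=\tfrac12\sum|\lambda_a| .
\]
Thus $\lambda=0$ in all cases. We may assume that $w\in I$ and $\psi=1$.

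\medskip
{\it Step 3.} Consider a solution with three diagonal blocks. The middle one is a scalar solution from a family $E$. The outer ones are holomorphic at $z_0$, and one of them may be absent. We claim that $w(\bu,\bv)$ is holomorphic at $z_0$.

By \eqref{Omega}, the blocks $\bc_{12}$, $\bc_{23}$ and then $\bc_{13}$ satisfy linear equations with holomorphic coefficients. So $\bc$ is holomorphic, and its off-diagonal blocks at $z_0$ are arbitrary. By \eqref{reg} and its transpose, $w_{23}$ and $w_{12}$ are holomorphic. Hence so are $\Omega_{12}$, $\Omega_{23}$ and $S_{23}$. From $S_{13}'=-\Omega_{13}-\Omega_{12}S_{23}$ we get $\Res w_{13}=0$.

The terms of $w_{13}$ that contain $\bv_{13}$ are holomorphic. The other terms have the form
\[
w^{(1)}\,\bv_{12}\,\bar w^{(2)}(q,p)\,\bv_{23}\,w^{(3)},\qquad \bv_{23}=\zeta_0Z\,(u-q)^{-1}.
\]
Here $w^{(1)}vw^{(2)}vw^{(3)}$ is a monomial of $w$, the factor $w^{(1)}$ is evaluated on the first block, $w^{(3)}$ is evaluated on the third block $(u,v)$, and $\zeta_0$ is an arbitrary constant row. The column $w^{(1)}\bv_{12}$ does not depend on the third block. So each row of the sum of these terms is $\zeta_0Z\Phi$, where the coefficients of $\Phi$ have degrees between $0$ and $d-2$ in $v$. By Lemma \ref{deg}, $\Phi$ has no pole. This proves the claim.

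Since $\bc$ is holomorphic, the claim also holds for $w-f$ with any $f\in\cO[c]$. Suppose that $w-f\in I^k$. Apply the claim to triangular matrices of size $k+1$ with the singular entry in any position. We see that the symbol of $w-f$ is regular in each $\bq_i$ on all families. By Lemma \ref{liou} it belongs to $\cO$, and we can correct $f$ by a multiple of $c^k$ so that $w-f\in I^{k+1}$. For large $k$, comparison of the lengths of words gives $w\in\cO[c]$.
\end{proof}

\subsection{Case $\deg_vw\le1$}

By Lemma \ref{level}, $\bar w\equiv\omega_\lambda$. Hence $w$ has the form \eqref{wK}, where
\begin{equation}\label{diag}
K(x,x)=2P(x),\qquad (\partial_y-\partial_x)K\big|_{y=x}=4P\,\partial_x\log j(x).
\end{equation}
Now $\rho=\rho(q,u)$ with $\rho(x,y)=K/(x-y)^2$. We put
\[
\cK(x,y)=\frac{j(x)}{j(y)}\,\rho(x,y),\qquad\text{so that}\qquad \psi\rho=\chi\,\cK(q,u)\,j(u)
\]
up to a holomorphic nonvanishing factor. Transposition changes the sign of $\lambda$ and interchanges $x$ and $y$.

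\begin{proposition}\label{nopole}
If \eqref{reg} holds for $D_w$ and for its transpose, then $w\in\cO c+\cO$ or $(\lambda,K)$ is of type {\bf I}.
\end{proposition}

\begin{proof}
The function $\cK$ vanishes to order at least $|\lambda_a|/2$ at $x=a$ and at $y=a$, for every root $a$. The finite roots give $K=2P_-(x)P_+(y)C(x,y)$. The root $\infty$ shows that $C$ has degree at most $r=2-\frac12\sum|\lambda_a|$ in each variable. The first relation \eqref{diag} now gives $|\lambda_a|\le m_a$ for all $a$, and the second one says that $(\partial_y-\partial_x)C=0$ for $y=x$. If $\lambda\ne0$, then $r\le1$, and so $C$ is symmetric. If $\lambda=0$, then $K-K_0$ is a multiple of $(x-y)^2$ with a coefficient in $\cO$, that is, $w\in\cO c+\cO$.
\end{proof}

Up to transposition, it remains to consider the case when $\psi\rho$ has a pole of order $N\ge1$ on a family $E$ at a root $a$. We shall use a version of Painlev\'e's $\alpha$-method.

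\begin{lemma}\label{close}
For $\PP2$--$\PP6$, let $(\varphi,F)$ be one of the pairs $(\psi,\rho)$, $(\chi,\cK)$. Let $\nu$ be the order of $\varphi$ on a family at $a$, and let $F^\flat(\xi_0,\xi_1)$ be the lowest homogeneous part of $F$ in the local coordinates at $(a,a)$. Then the expansion of $(1-1/\tau)^{-\nu}F^\flat(\tau,\tau-1)$ at $\tau=\infty$ contains no term $\tau^{-1}$.
\end{lemma}

\begin{proof}
Take as diagonal blocks two scalar solutions $\bq_0,\bq_1$ from this family, with the parameters $z_0$ and $z_0+\varepsilon$. By \eqref{zeta}, $F(q_0,q_1)\varphi(\bq_0)/\varphi(\bq_1)$ is the derivative of a meromorphic function. Its integral over the circle $t=\varepsilon\tau$, $|\tau|=2$, therefore vanishes. On this circle $\xi_0\sim\mp s_a\varepsilon\tau$ and $\xi_1\sim\mp s_a\varepsilon(\tau-1)$, and it remains to take the leading order in $\varepsilon$.
\end{proof}

\begin{proposition}\label{ell}
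For $\PP3$, $\PP5$ and $\PP6$, a pole of $\psi\rho$ occurs only if $(\lambda,K)$ is of type {\bf II}.
\end{proposition}

\begin{proof}
Let $\Phi_0(u)\neq 0$ be the leading coefficient of $\psi\rho$. Take the part of degree $N-1$ in $v$ in \eqref{res}, \eqref{nabla}. We get
\begin{equation}\label{top}
\nabla_1^{N-1}\Phi_0=0,\qquad \nabla_1\Psi=D_1\Psi+\rho_0(a,u)\,c\,\Psi-\Psi\,R[v].
\end{equation}
Here $z=z_0$, and $D_1$ is the Hamiltonian derivation corresponding to $\frac12\tr vK_0[v]$.

In the scalar case $D_1j=R(q,q)\,p\,j$, so $\nabla_1=jD_1j^{-1}$. Moreover $D_1=\sqrt P\,p\,\partial_s$, where $s=\int dq/(2\sqrt P)$ and $\sqrt P\,p$ is a first integral. By \eqref{top}, the algebraic function $\Phi_0/j$ is a polynomial in $s$ of degree less than $N-1$. For $\PP3$, $\PP5$, $\PP6$ the function $s$ is transcendental. Hence $N\ge2$ and $\Phi_0/j$ is constant. In other words:
\begin{equation}\label{const}
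\text{if $\psi\rho$ has a pole at $a$, the leading coefficient of $\cK$ at $x=a$ does not depend on $y$.}
\end{equation}
In particular, $j$ is rational, and we may take $\Phi_0=j(u)$. Using $D_1j(u)=\big(K_0\frac{j(x)-j(y)}{x-y}\big)[v]$ and $c=(x-y)[v]$, we find
\[
\nabla_1j(u)=\big(j(y)\,G\big)[c],\qquad G(x,y)=\cK(x,y)-\rho_0(x,y)+\rho_0(x,a).
\]
By \eqref{diag}, $G$ has no pole on the diagonal. On upper triangular $2\times2$-matrices this element has the single nonzero entry $G(q_0,q_1)j(q_1)c_{01}$, and $\nabla_1$ acts on it by applying $D_1$ to $G$. Thus $D_1^{N-2}G=0$, and $G$ is a polynomial in $s(x),s(y)$ of degree less than $N-2$. Being rational, it is a constant $\gamma$, and $\gamma=0$ if $N=2$. So
\begin{equation}\label{Kexc}
\cK=\rho_0(x,y)-\rho_0(x,a)+\gamma .
\end{equation}

In the next two paragraphs, if $a=\infty$, we first replace $x,y$ by $1/x,1/y$; the function $\rho_0$ keeps its form.

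Suppose that $a$ is a double root. Then $\rho_0(x,a)$ is constant, so $\nabla_1$ commutes with left multiplication by $c$. Now \eqref{top} reads $\gamma^{N-1}c^{N-1}j(u)=0$, whence $\gamma=0$. Then $\cK=(x-a)(y-a)C(x,y)/(x-y)^2$ with a polynomial $C$ such that $C(a,a)\ne0$. Its leading coefficient at $x=a$ has a pole at $y=a$, which contradicts \eqref{const}.

So $a$ is a simple root. Then $\cK$ has a simple pole at $x=a$, the order of $\chi$ on $E$ is $-k$ with $k=N-1\ge1$, and $\cK^\flat$ is proportional to $(\xi_0+\xi_1)/(\xi_0-\xi_1)^2-1/\xi_0$. The coefficient of $\tau^{-1}$ in $(1-1/\tau)^k(2\tau-1-1/\tau)$ is $k^2-1$. By Lemma \ref{close}, $k=1$. Hence $N=2$, $\gamma=0$ and $|\lambda_a|=2$.

Let $b\ne a$ be another root. The function $\cK(x,b)=\rho_0(x,b)-\rho_0(x,a)$ has a pole at $x=a$, so it is not constant. If $\lambda_b\ne0$, then $\psi\rho$ for the transposed lift has a pole on one of the families $E_{b,\pm}$, and this contradicts \eqref{const}. Therefore $\lambda=\pm2\cdot\one_a$. For finite $a$, the function $K$ defined by \eqref{Kexc} is a polynomial only for the minus sign. For $a=\infty$ we have $\rho_0(x,\infty)=\alpha_3x$. These are pairs of type {\bf II}.
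\end{proof}

\begin{proposition}\label{rat}
For $\PP1$, $\PP2$ and $\PP4$, if $\psi\rho$ has a pole, then $(\lambda,K)$ is of type {\bf I} or {\bf II}.
\end{proposition}

\begin{proof}
Here $K_0$ and $\omega_\lambda$ have total degree at most one. Suppose that $w$ has total degree $d\ge2$. Then $K$ has degree $d$, and its top part is divisible by $y-x$.

We check \eqref{slope} for $\psi K(q,u)(u-q)^{-2}$. This condition is preserved under products, and it holds for $\psi$ and $(u-q)^{-2}$. For $K(q,u)$ it can fail only if $\deg\Phi_0=0$ and $\deg\Phi_1=d$; in that case $K$ contains $y^d$. For finite $a$ this gives $\deg\Phi_0=d$. For $a=\infty$ it forces $\deg_xK=1$, so that the top part of $K$ is a multiple of $(y-x)y^{d-1}$ and $\deg\Phi_0=d-1$. Thus \eqref{slope} holds, and Lemma \ref{deg} excludes the pole.

So $w$ is linear in $u,v$ and is determined by $\lambda$. If $\lambda=0$, then $w\equiv0$ and there is no pole; this settles $\PP1$. For $\PP2$ and $\PP4$, the elements $w$ of types {\bf I} and {\bf II} are linear too, so it suffices to find the possible $\lambda$. We apply Lemma \ref{close} to $(\psi,\rho)$ on $E_{\infty,\pm}$.

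For $\PP2$ we have $\rho^\flat=\xi_0^2\xi_1^2/(\xi_0-\xi_1)^2$ and $\nu=\pm\lambda_\infty/2$. The condition is $\binom{2-\nu}{5}=0$, that is, $|\lambda_\infty|\le4$.

For $\PP4$ we have $K=(1-\lambda_0)x+(1+\lambda_0)y$, and the condition is
\[
(1-\lambda_0)\binom{2-\nu}{4}+(1+\lambda_0)\binom{1-\nu}{4}=\tfrac1{12}\,\nu(\nu^2-1)(\nu+2\lambda_0)=0
\]
for both values $\nu=\frac12(-\lambda_0\pm\lambda_\infty)$. The solutions $(\lambda_0,\lambda_\infty)$ are $(0,0)$, $(0,\pm2)$, $(\pm1,\pm1)$, $(\pm1,\pm3)$ and $(\pm2,0)$, as required.
\end{proof}

Theorem \ref{inner} and Propositions \ref{high}--\ref{rat} prove part ii) of Theorem \ref{main}.

\section{The Painlev\'e property of the $\PP6$ systems}\label{s:P6}

\begin{lemma}\label{closed}
Let the coefficients of a polynomial system on $\cD$, and its initial data at a point $z_*$, depend holomorphically on a point of a connected complex manifold. If the solution extends meromorphically to $\cD$ outside a proper analytic subset of this manifold, then it does so everywhere.
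\end{lemma}

\begin{proof}
We may assume that $\cD$ is a disc centered at $z_*$, and that the parameter $\varepsilon$ runs over a small disc $B$ with the only exceptional point $0$. The solution is holomorphic on $U\times B$ for a small disc $U\ni z_*$. By Rothstein's theorem \cite[Theorem 4.1]{JP}, such a function extends meromorphically to $\cD\times(B\setminus0)$ as soon as each slice with $\varepsilon\ne0$ extends to $\cD$. By Levi's theorem \cite{Siu}, it extends from the resulting Hartogs figure to $\cD\times B$. The polar set does not contain $\cD\times0$, so the restriction to $\varepsilon=0$ is meromorphic.
\end{proof}

Thus we may take the parameters and the initial data to be generic. We shall also use the following remark. If $(u,v)$ solves a lift and
\begin{equation}\label{gauge}
g'=g\,w(u,v),
\end{equation}
then $(gug^{-1},gvg^{-1})$ solves the lift obtained by adding $[w,u]$, $[w,v]$. So the Painlev\'e property is inherited whenever $g$ is meromorphic. For $D_0$ and $w\in\cO[c]$ the matrix $g$ is holomorphic, because $c$ is constant. Hence all lifts with $\lambda=0$ have the property simultaneously.

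\subsection{Schlesinger equations}

Let $(t_0,t_1,t_2)=(0,1,z)$ and $d_{ij}=(t_i'-t_j')/(t_i-t_j)$. By Malgrange's theorem \cite{Mal}, every solution of
\begin{equation}\label{schl}
A_i'=\sum_{j\ne i}d_{ij}[A_j,A_i],\qquad i=0,1,2,
\end{equation}
in matrices of any size is meromorphic on the universal covering of $\mathbb C\setminus\{0,1\}$. Bordering $A_i$ by a column $\mu_i$ or a row $\tilde\mu_i$ and zeros, we see that all solutions of the linear systems
\begin{equation}\label{lin}
\mu_i'=\sum_jd_{ij}(A_j\mu_i-A_i\mu_j),\qquad \tilde\mu_i'=\sum_jd_{ij}(\tilde\mu_jA_i-\tilde\mu_iA_j)
\end{equation}
are meromorphic as well.

Following \cite{Kaw}, we take $2n\times2n$-matrices of rank $n$:
\[
A_i=\begin{pmatrix}1\\Y_i\end{pmatrix}B_i,\qquad B_i=(\theta_i-X_iY_i,\ X_i),\qquad V_{ij}=\theta_i+X_i(Y_j-Y_i).
\]
Equations \eqref{schl} follow from the system
\begin{equation}\label{XY}
Y_i'=\sum_jd_{ij}(Y_j-Y_i)V_{ji},\qquad X_i'=\sum_jd_{ij}(V_{ji}X_i-V_{ij}X_j).
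\end{equation}
Its generic solutions are rational in the entries of $A_i$ and hence meromorphic.

Put $\theta=\theta_0+\theta_1+\theta_2$, choose $\beta$ with $\beta(1+\theta-\beta)=\kappa$, and let $s_\infty=\alpha_3(1+\theta-2\beta)$. Since $\sum A_i$ is constant, we may impose the constraints $\sum X_i=0$ and $\sum X_iY_i=\beta$. Where $g=\sum t_iX_i$ is invertible, they are solved uniquely by
\[
X_i=g\,x_i,\quad Y_i=(y_i+M)\,g^{-1},\qquad x_i=\frac{t_i-u}{\Pi_i},\quad y_i=(u-t_j)(u-t_k)\,v+\beta t_i .
\]
Here $\{i,j,k\}=\{0,1,2\}$, $\Pi_i=(t_i-t_j)(t_i-t_k)$, and $u,v,M$ are arbitrary matrices. The constant matrix $\sum A_i$ is block lower triangular with the diagonal blocks $\theta-\beta$ and $\beta+c$. In particular, $c$ is constant. The upper right block of the identity $(\sum t_iA_i)'=A_2+[\sum A_i,A_2]$ gives
\begin{equation}\label{winf}
g'=g\,w_\infty,\qquad w_\infty=x_2\,(1+\theta-2\beta-c).
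\end{equation}
We have $\sum t_i^2x_i=1+z-u$, $\sum y_i/\Pi_i=v$ and $\sum1/\Pi_i=0$. So \eqref{XY} and \eqref{winf} express $u'$ and $v'$ as elements of $\cA$. Denote this system by $D$.

The system $D$ is a lift of $\PP6$. Indeed, for $n=1$ equations \eqref{XY} are Hamiltonian, with the form $\sum X_i\,dY_i-\hat H\,dz$ and $\hat H=\sum_{i<j}d_{ij}V_{ij}V_{ji}$. Under the constraints this form is $v\,du-(\hat H+\sum y_i\,\partial_zx_i)\,dz$ up to a closed one. Furthermore,
\[
V_{ij}=\theta_i+\frac{(u-t_i)\big((u-t_k)v+\beta\big)}{t_i-t_k},\qquad \sum y_i\,\partial_zx_i=\frac{u(u-1)v+\beta(u-z)}{z(z-1)} .
\]
Substitution gives $\hat H+\sum y_i\,\partial_zx_i\equiv H$.

Thus $D$ is a lift with the Painlev\'e property. By part ii) of Theorem \ref{main} it is one of the listed systems. As it preserves $c$, it has $\lambda=0$. This proves part i) for $\lambda=0$.

\subsection{Three gauge transformations}

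We now give three elements $w$ for which \eqref{gauge} has meromorphic solutions along the solutions of $D$. By part ii), the resulting lifts are on the list, and their vectors $\lambda$ can be read off from $\bar w$.

\medskip
{\bf 1.} The element $w_\infty$ from \eqref{winf} has $\bar w_\infty\equiv-s_\infty u$. So $\lambda=2\cdot\one_\infty$. Using the other root $\beta$ and the transposition, we obtain all four systems of type {\bf II} with $a=\infty$.

\medskip
{\bf 2.} The row $(-Y_i,1)$ annihilates $A_i$. By \eqref{lin} and \eqref{XY}, the meromorphic column $\eta_i=(-Y_i,1)\mu_i$ satisfies
\[
\eta_i'=-w_i\eta_i,\qquad w_i=\sum_jd_{ij}(y_i-y_j)\,x_j .
\]
The inverse of a fundamental matrix of this equation solves \eqref{gauge}. Since $\bar w_i\equiv P(u)v/(u-t_i)+\alpha_3\beta u$, we have $\lambda=\one_{t_i}+\one_\infty$.

\medskip
{\bf 3.} The substitution $\tilde\mu_i=\tilde\eta_iB_i$ reduces the second system \eqref{lin} to
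\begin{equation}\label{dual}
\tilde\eta_i'=\sum_jd_{ij}(\tilde\eta_j-\tilde\eta_i)V_{ji},
\end{equation}
the system that underlies Harnad's duality \cite{Har}. All its solutions are meromorphic, and $\sum\tilde\mu_i$ is constant. Put $\varrho=\sum\tilde\eta_i\,g/\Pi_i$.

Consider the $3\times3$-matrix with the rows $(\theta_i-x_iy_i,\ x_i,\ 1/\Pi_i)$. It is invertible over $\cA$: after the rows are multiplied by $\Pi_i$, elementary column operations reduce them to $((\theta-\beta)t_i^2,\ t_i,\ 1)$. Hence, on the solutions with $\sum\tilde\mu_i=0$, the row $\varrho$ is arbitrary and $\tilde\eta_ig\in\varrho\cA$. It follows that $\varrho'=\varrho\,w_*$ for some $w_*\in\cA$.

To find $\bar w_*$, take $n=1$. The trace of \eqref{dual} is $-\sum\bar w_i$ modulo $\cO$. The determinant of the map $(\tilde\eta_i)\mapsto(\sum\tilde\mu_i,\varrho)$ is $g^2$ times a nonvanishing function of $z$. Therefore $\bar w_*\equiv2\bar w_\infty-\sum\bar w_i$, and $\lambda=\one_\infty-\one_0-\one_1-\one_z$.

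\subsection{Symmetries}

The nonzero vectors on the list form three orbits under permutations and sign changes of the coordinates, and we have obtained a representative of each.

The scalar $\PP6$ system admits canonical transformations
\[
\tilde z=\tilde z(z),\qquad \tilde u=\varphi(u),\qquad \tilde v=v/\varphi_u+f(u),
\]
where $\varphi$ is fractional linear and $f$ is rational, both depending on $z$ \cite{Ok6}. They change the parameters, realize every permutation of the four roots, and interchange $E_{a,+}$ and $E_{a,-}$ for any chosen $a$. Put $\varphi_1=(\varphi(x)-\varphi(y))/(x-y)$. The matrix transformation
\[
\tilde u=\varphi(u),\qquad \tilde v=\varphi_1^{-1}[v]+f(u)
\]
is birational and canonical, and it preserves $c$. It multiplies $K$ by $\varphi_1^2\,dz/d\tilde z$, so it preserves $\rho\,dz$. It sends $D_0$ to the Hamiltonian system with the transformed $K_0$, which is the new $D_0$ up to a term $w\in\cO c$. The element $w$ remains linear in $v$, though its coefficients may become rational in $u$. Such a system is determined by $\rho$ and $\psi$.

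Conjugation of $(u,v)$ by a rational function $F(u)$ multiplies $\psi$ by $F(q)$ and $\rho$ by $F(y)/F(x)$. If we multiply $j$ by $F$, then $\chi$ and $\cK$ do not change. For the systems on the list, $\chi$ is determined by its orders $\pm\lambda_a/2$ on $E_{a,\pm}$, and $\cK$ is equal to
\[
\frac{2\sqrt{(P_+P_-)(x)\,(P_+P_-)(y)}\;C(x,y)}{(x-y)^2},\qquad \rho_0(x,y)-\rho_0(x,a),\qquad\text{or}\qquad \rho_0(x,y)-\rho_0(a,y).
\]
These expressions do not involve the signs of the $\lambda_a$. They are covariant under fractional linear maps, when $P_+P_-$ and $C(x,x)$ are regarded as binary forms of degrees $4-2r$ and $2r$. The old and the new functions $j$ differ by a rational factor, because $\sum\lambda_a$ is even.

Consequently, every system on the list is obtained from one of those constructed above by a birational transformation. This proves part i) of Theorem \ref{main} for $\PP6$.

\section{Degeneracies}\label{s:deg}

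We use the classical limiting transitions. In each line, the old variables and parameters are replaced by the expressions shown:
\begin{align*}
\PP6\to\PP5:&\quad z\mapsto1+\varepsilon z,\quad \theta_1=-\varepsilon^{-1},\quad \theta_2=\theta-1+\varepsilon^{-1};\\
\PP5\to\PP3:&\quad (z,u,v)\mapsto(\varepsilon z,\ 1+\varepsilon u,\ \varepsilon^{-1}v),\quad \theta_0=\varepsilon^{-1},\quad\kappa\mapsto\varepsilon^{-1}\kappa;\\
\PP5\to\PP4:&\quad (z,u,v)\mapsto(\varepsilon^{-2}e^{\varepsilon z},\ \varepsilon u,\ \varepsilon^{-1}v),\quad \theta=\varepsilon^{-2},\quad\kappa\mapsto\varepsilon^{-2}\kappa;\\
\PP4\to\PP2:&\quad (z,u,v)\mapsto(\varepsilon z-\varepsilon^{-3},\ \varepsilon^{-1}u+\tfrac12\varepsilon^{-3},\ \varepsilon v),\quad\theta_0=\tfrac14\varepsilon^{-6}.
\end{align*}
After these substitutions $P$, $L$ and $Q_u$ are holomorphic at $\varepsilon=0$, where they take the values prescribed by the new system. The list is covariant under such affine changes. In the first transition two finite roots merge. In the others a finite root tends to $\infty$, and we choose the branch of $s_\infty$ that equals $-l_2$ at $\varepsilon=0$.

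Every listed system of the limiting type is a limit of listed systems. For $\lambda=0$ this is clear. For type {\bf II}, the simple root $a$ takes no part in the merging, and the formulas for $K$ and $w$ are holomorphic in $\varepsilon$.

For type {\bf I}, split the coordinate of $\lambda$ at the merged root into two integers of the same sign, bounded in absolute value by the two multiplicities. If a root $a$ tends to $\infty$, replace the factors $x-a$ in $P_\pm$ by $1-x/a$; this does not change $K$. Then $P_\pm$, $C$ and $K$ are holomorphic at $\varepsilon=0$ and have the required limits. So does the last term in \eqref{wK}, since the contribution $\frac12\lambda_al_2u$ of a root tending to $\infty$ becomes $-\frac12\lambda_as_\infty u$.

On any relatively compact simply connected subdomain of $\cD$, the solutions are meromorphic for small $\varepsilon\ne0$. By Lemma \ref{closed} they are meromorphic for $\varepsilon=0$ too. This proves part i) for $\PP5$, $\PP4$, $\PP3$ and $\PP2$.

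Finally, the system $D_0$ for $\PP2$ is equivalent to the matrix equation $u''=2u^3+zu+\frac12-\kappa$. The substitution $u\mapsto\varepsilon^{-5}+\varepsilon u$, $z\mapsto\varepsilon^2z-6\varepsilon^{-10}$, $\frac12-\kappa=4\varepsilon^{-15}$ turns it into
\[
u''=6u^2+z+\varepsilon^6(2u^3+zu).
\]
Lemma \ref{closed} now gives the Painlev\'e property for $\PP1$, and the proof of Theorem \ref{main} is complete.

\begin{thebibliography}{99}

\bibitem{AS} V.~E. Adler and V.~V. Sokolov. On matrix Painlev\'e II equations. {\em Theoret. and Math. Phys.}, 207(2), 2021. arXiv:2012.05639.

\bibitem{BalS} S.~P. Balandin and V.~V. Sokolov. On the Painlev\'e test for non-Abelian equations. {\em Phys. Lett. A}, 246:267--272, 1998.

\bibitem{BCR} M.~Bertola, M.~Cafasso, and V.~Rubtsov. Noncommutative Painlev\'e equations and systems of Calogero type. {\em Comm. Math. Phys.}, 363:503--530, 2018.

\bibitem{BS1} I.~A. Bobrova and V.~V. Sokolov. On matrix Painlev\'e-4 equations. Part 1: Painlev\'e--Kovalevskaya test. arXiv:2107.11680.

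\bibitem{BS2} I.~A. Bobrova and V.~V. Sokolov. On matrix Painlev\'e-4 equations. Part 2: Isomonodromic Lax pairs. arXiv:2110.12159.

\bibitem{BSO} I.~A. Bobrova and V.~V. Sokolov. Non-abelian Painlev\'e systems with generalized Okamoto integral. arXiv:2206.10580.

\bibitem{BSH} I.~A. Bobrova and V.~V. Sokolov. Classification of Hamiltonian non-abelian Painlev\'e type systems. arXiv:2209.00258.

\bibitem{BS3} I.~A. Bobrova and V.~V. Sokolov. On classification of non-abelian Painlev\'e type systems. arXiv:2303.10347.

\bibitem{Har} J.~Harnad. Dual isomonodromic deformations and moment maps to loop algebras. {\em Comm. Math. Phys.}, 166:337--365, 1994.

\bibitem{JP} M.~Jarnicki and P.~Pflug. An extension theorem for separately meromorphic functions with pluripolar singularities. arXiv:math/0209207.

\bibitem{Kaw} H.~Kawakami. Matrix Painlev\'e systems. {\em J. Math. Phys.}, 56:033503, 2015.

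\bibitem{Mal} B.~Malgrange. Sur les d\'eformations isomonodromiques. I. Singularit\'es r\'eguli\`eres. In {\em Math\'ematique et Physique}, Progr. Math. 37, pages 401--426. Birkh\"auser, 1983.

\bibitem{MMT} T.~Matano, A.~Matumiya, and K.~Takano. On some Hamiltonian structures of Painlev\'e systems, II. {\em J. Math. Soc. Japan}, 51:843--866, 1999.

\bibitem{OS} M.~Ojanguren and R.~Sridharan. Cancellation of Azumaya algebras. {\em J. Algebra}, 18:501--505, 1971.

\bibitem{Ok} K.~Okamoto. Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P.~Painlev\'e. {\em Japan. J. Math.}, 5:1--79, 1979.

\bibitem{Ok6} K.~Okamoto. Studies on the Painlev\'e equations. I. Sixth Painlev\'e equation. {\em Ann. Mat. Pura Appl.}, 146:337--381, 1987.

\bibitem{Row} L.~H. Rowen. {\em Polynomial Identities in Ring Theory}. Academic Press, 1980.

\bibitem{STT} M.-H. Saito, T.~Takebe, and H.~Terajima. Deformation of Okamoto--Painlev\'e pairs and Painlev\'e equations. {\em J. Algebraic Geom.}, 11:311--362, 2002. arXiv:math/0006026.

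\bibitem{Sak} H.~Sakai. Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations. {\em Comm. Math. Phys.}, 220:165--229, 2001.

\bibitem{ST} T.~Shioda and K.~Takano. On some Hamiltonian structures of Painlev\'e systems, I. {\em Funkcial. Ekvac.}, 40:271--291, 1997.

\bibitem{Siu} Y.-T. Siu. {\em Techniques of Extension of Analytic Objects}. Marcel Dekker, 1974.

\end{thebibliography}

\end{document}
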